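# Optimal purification rates for a Cooper pair box with bounded bias control

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how quickly a continuously measured charge qubit can be purified when its tunnelling frequency $\nu$ is fixed and its only control is a bias of strength at most $U$. Ideal feedback makes the average impurity decay at a rate $k$ set by the measurement. For a controller with latency $t_d$ and update interval $t_u$, we prove that the smallest possible fractional loss of this rate is, up to universal constants,

$$\min\{1,\ (k/\nu)^2+(k^2/\nu U)^{2/3}+(k/U)^2+kt_d+kt_u\}.$$

An explicit protocol attains this law. For weak measurement it reduces the loss of the protocol of Griffith *et al.* [Phys. Rev. B **75**, 014511 (2007)] from order at least $k/\nu$ to the optimal order $(k/\nu)^{4/3}$. For unlimited bias we find the optimal rate exactly. We also show that, for $U\ge\sqrt2\,\nu$, the best speed-up of the mean time to reach a given purity tends to $1+U^2/(U^2+\nu^2)$ as $k\to0$, and that a constant bias does not reach this value.

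## I. INTRODUCTION

A continuous measurement purifies a qubit at a finite rate, and feedback can change that rate. Jacobs [1] showed that holding the Bloch vector perpendicular to the measurement axis doubles the decay exponent of the *average impurity*. Wiseman and Ralph [2] showed that holding it along the axis minimizes the *mean time* to reach a given purity. Following Ref. [4], we call these ideal protocols **I** and **II**. Both are optimal when arbitrary rotations are available [3].

A Cooper pair box does not offer arbitrary rotations. Josephson tunnelling turns the Bloch vector about the $x$-axis at all times, and the gate bias supplies only a limited rotation about $z$. Griffith, Hill, Ralph, Wiseman and Jacobs [4] (see also Ref. [5]) designed a practical counterpart of each ideal protocol for this device. Their simulations showed nearly ideal performance, but did not determine how much of the remaining loss is unavoidable.

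Related work addresses parts of this question. Jacobs [6] gave a bang-bang rule for a bounded Hamiltonian of arbitrary direction and evaluated it numerically. Combes and Wiseman [7] analysed a given feedback protocol with delay and finite strength. Optimal protocols for inefficient detectors and for other entropies were studied in Refs. [8–10]. Liu *et al.* [11] recently found the optimal exponents of all impurity moments, allowing arbitrarily fast rotations. Holtorf *et al.* [12] compute numerical bounds on feedback performance from moment relations. To our knowledge, optimal purification rates under the constraints of Ref. [4] have not been obtained.

In this paper we prove limits on every bias protocol, and construct protocols that meet them. Sections II and III describe the model. Sections IV and V treat the average impurity, giving the law in the abstract (Theorem 1) and the exact rate for unlimited bias (Theorem 2). Sections VI and VII treat the mean purification time (Theorem 3), and Sec. VIII concludes. All results are analytical, and the longer proofs are in the appendices.

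## II. SYSTEM MODEL

We use the two-level model of Ref. [4],

$$H=\frac{\hbar}{2}\,(u\,\sigma_z-\nu\,\sigma_x),\qquad u=\frac{(2e)^2}{\hbar C_q}\Big(\frac12-n_g\Big),\tag{1}$$

where $C_q$ is the qubit capacitance and $n_g$ the gate charge. The Bloch vector $\mathbf r=(x,y,z)$ has angular velocity $\boldsymbol\omega=(-\nu,0,u)$, with $\nu>0$ fixed. A *protocol* is any causal (progressively measurable) rule giving $u_t$ from the measurement record, with $|u_t|\le U$.

The controller may have two further limitations:

- **Latency $t_d$.** The value $u_t$ depends only on the record up to $t-t_d$.
- **Update interval $t_u$.** The controller plays a stored waveform, which it may replace at stopping times using the record so far. It makes at most $1+T/t_u$ replacements up to any time $T$.

A value of zero means that the limitation is absent.

The charge is measured with unit efficiency and strength $\gamma$, and there is no other decoherence. From now on the unit of time is $1/k$, where $k=8\gamma$. Weak measurement then means large $\nu$ and $U$.

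## III. CONTINUOUS MEASUREMENT

The conditional state and the record $B$ obey

$$d\mathbf r=\boldsymbol\omega\times\mathbf r\,dt-\tfrac12(x,y,0)\,dt+\mathbf g(\mathbf r)\,dW,\qquad dB=z\,dt+dW,\tag{2}$$

where $\mathbf g(\mathbf r)=\mathbf e_z-z\mathbf r$, so that $|\mathbf g|^2\le1-z^2$. The initial state is completely mixed. The impurity is $L=1-\mathrm{Tr}\rho^2=2\det\rho$, and $\bar L$ is its average.

We use the linear form of these equations [13]. Let $B$ be a Wiener process under a reference law $Q$, and let

$$dK=(-iH/\hbar-\tfrac18)K\,dt+\tfrac12\sigma_zK\,dB,\qquad K_0=I.$$

Then $\rho_t=K_t\rho_0K_t^\dagger/N_t$, where the trace $N_t$ satisfies $dN=zN\,dB$. The physical law of the record, with expectation $\mathbb E$, has density $N_t$ with respect to $Q$.

Itô's formula gives $|\det K_t|^2=e^{-t}$. Hence, for every protocol,

$$L_t=\frac{e^{-t}}{2N_t^2},\qquad \mathbb E\sqrt{2L_t}=e^{-t/2},\qquad \bar L(t)\le\tfrac12e^{-t/2}.\tag{3}$$

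The middle identity is known; see, e.g., Ref. [11].

Now $1/N_t$ is the exponential martingale of $-\int z\,dB$ multiplied by $\exp\int z^2dt$. Girsanov's theorem therefore gives

$$\bar L(t)=\tfrac12e^{-t}\,\mathbb E_Q[1/N_t]=\tfrac12e^{-t}\,\hat{\mathbb E}\exp\!\int_0^t z^2\,dt'.\tag{4}$$

Here $\hat{\mathbb E}$ refers to the law under which $d\hat W=dB+z\,dt=dW+2z\,dt$ is a Wiener increment. Minimizing $\bar L$ is thus a risk-sensitive control problem [14].

Our protocols use a *pure filter*. This is the Bloch vector $\mathbf p$ of $K_t|\psi\rangle$ for a chosen pure state $\psi$. Equation (2) on the unit sphere gives

$$d\mathbf p=\boldsymbol\omega\times\mathbf p\,dt-\tfrac12|\mathbf g|^2\mathbf p\,dt+\mathbf g\,(dB-\tfrac12p_z\,dt),\tag{5}$$

with $\mathbf g=\mathbf g(\mathbf p)$. Put $N_t^\psi=\|K_t\psi\|^2$. Since $N_t\ge N_t^\psi/2$,

$$\bar L(t)\le e^{-t}\,\mathbb E_Q[1/N_t^\psi]=e^{-t}\,\hat{\mathbb E}^\psi\exp\!\int_0^tp_z^2\,dt',\tag{6}$$

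where $dB+p_z\,dt$ is a Wiener increment under $\hat{\mathbb E}^\psi$. Steering the pure filter in place of the true state therefore costs at most a factor of two in the bound, and nothing in its exponent.

## IV. FEEDBACK PROTOCOLS I

We measure a protocol by its *loss*

$$\delta=1+\limsup_{t\to\infty}t^{-1}\ln\bar L(t).$$

Equations (3) and (4) give $0\le\delta\le\frac12$. Ideal protocol II has $\delta=\frac12$, so the asymptotic speed-up of Refs. [1,4] is $S_{\rm I}=2(1-\delta)$. We write $\delta_*$ for the infimum of $\delta$ over all protocols with given $\nu,U,t_d,t_u$.

### A. Ideal and threshold protocols

Ideal protocol I keeps $z=0$ and has $\delta=0$.

The practical protocol I of Ref. [4] waits until $z$ crosses a threshold. It then applies a $\pi$-pulse with $|u|\le\nu$, which lasts at least $\pi/(\sqrt2\nu)$. If its pulses run to completion, it has update interval $t_u=\pi/(\sqrt2\nu)$, whatever the threshold.

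### B. Tracking protocol

Our protocol makes smaller corrections more often, and uses both signs of the bias. It will serve for both objectives, so we allow a general target $\mathbf e_*=(\sqrt{1-z_*^2},0,z_*)$ with $z_*\ge0$.

Divide time into blocks of length $\tau\le1/400$, and set $D=\sqrt\tau$. The controller stores the pure filter $\mathbf p$ and a unit *reference vector* $\mathbf q$. The reference starts at $\mathbf e_*$ and obeys $\dot{\mathbf q}=\boldsymbol\omega\times\mathbf q$. Each block has two steps.

1. At the start of the block, begin a bias pulse that would carry $\mathbf q$ exactly to $\mathbf e_*$ by its end.
2. At the middle of the block, move the stored $\mathbf q$ towards $\mathbf p$ along a shortest arc, through the angle $D$ or until they meet. Leave the running pulse unchanged.

Rotations preserve angles, so $\mathbf q$ ends each block within an angle $D$ of $\mathbf e_*$. That end point is known half a block in advance. The timing constraints are therefore met if $\tau\ge\max(2t_d,t_u)$.

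To construct the pulse we choose the path first and solve for the bias, as in flatness-based control [15]. With $\zeta=q_y+i(q_z-z_*)$ and $v=uq_x+\nu z_*$, the motion is exactly linear:

$$\dot\zeta=-i\nu\zeta+v.\tag{7}$$

Let $t'$ be the time from the middle of the block, and $\zeta_0$ the value at its start. Define

$$I_c=\int_{-\tau/2}^{\tau/2}|\cos\nu t'|\,dt',\qquad I_s=\int_{-\tau/2}^{\tau/2}|\sin\nu t'|\,dt',$$

and choose real $v_1,v_2$ by

$$v=v_1\,\mathrm{sgn}\cos\nu t'+v_2\,\mathrm{sgn}\sin\nu t',\qquad v_1I_c+iv_2I_s=-e^{-i\nu\tau/2}\zeta_0.\tag{8}$$

Integrating $e^{i\nu t'}v$ shows that $\zeta$ vanishes at the end of the block. The bias is $u=(v-\nu z_*)/q_x$, evaluated along this planned path.

Finally, define

$$v_*=D\sqrt{I_c^{-2}+I_s^{-2}},\qquad a=\tfrac12(D+v_*\tau),\qquad A=1+\tfrac12\sqrt{1+I_s^2/I_c^2}.$$

Appendix B shows that

$$A\le1.87,\qquad v_*\le18\,\nu^{-1}\tau^{-3/2}+6\,\tau^{-1/2},\tag{9}$$

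and proves the following.

**Lemma 1.** *Suppose that*

$$\nu z_*+v_*\le U\sqrt{1-(z_*+a)^2}.\tag{10}$$

*Then the tracking protocol satisfies $|u|\le U$. Moreover, take any law under which $dB-\beta_t\,dt$ is a Wiener increment, and any weight $M_t=\exp\int_0^tj_{t'}dt'$, where $|\beta|\le1$ and $0\le j\le1$ are causal. Under that law,*

$$\frac{\mathbb E[M_t\,(p_z-z_*)^2]}{\mathbb E[M_t]}\le(A+1.84)^2\tau\le14\tau.\tag{11}$$

*This holds at all times if $\mathbf p$ starts at $\mathbf e_*$, and otherwise after a time depending only on $\tau$.*

## V. RESULTS I

### A. Performance of the tracking protocol

Take $z_*=0$ and start $\mathbf p$ on the $x$-axis. Apply Lemma 1 with $\beta=-p_z$ and $j=p_z^2$. The left side of Eq. (11) is then the logarithmic derivative of the last expectation in Eq. (6). Whenever Eq. (10) holds, we obtain

$$\bar L(t)\le\exp\{-[1-(A+1.84)^2\tau]\,t\}\qquad\text{for all }t.\tag{12}$$

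For the device of Ref. [4], with the bias amplitude used there for protocol II, this guarantees $S_{\rm I}>1.96$ (Appendix A).

### B. The optimal loss

**Theorem 1.** *There are universal constants $C_1,C_2>0$ such that, for all $\nu,U>0$ and $t_d,t_u\ge0$,*

$$C_1\min(1,\Xi)\le\delta_*\le C_2\min(1,\Xi),\qquad \Xi=\frac1{\nu^2}+\frac1{(\nu U)^{2/3}}+\frac1{U^2}+t_d+t_u.\tag{13}$$

The formula has a simple reading. In a time $\tau$ the measurement displaces the state by about $\sqrt\tau$, while the bias can undo a displacement of about $\min(\nu\tau,\nu U\tau^2,U\tau)$. The loss is of the order of the shortest usable block in which the bias keeps up. Among the first three terms, the middle one dominates for $\sqrt\nu\le U\le\nu^2$, a range that includes the device of Ref. [4].

*Proof of the upper bound.* If $\Xi>400^{-2}$, use $\delta\le\frac12$. Otherwise take $\tau=400\,\Xi$, which meets the timing constraints. Equation (9) gives $v_*\le0.31U$ and $v_*\tau\le1.2$, so $a\le0.625$. Thus Eq. (10) holds with $z_*=0$, and Eq. (12) gives $\delta\le14\tau$.

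*Proof of the lower bound.* Fix any protocol. Jensen's inequality in Eq. (4) gives

$$\delta\ge\limsup_{T\to\infty}\frac1T\,\hat{\mathbb E}\int_0^Tz^2\,dt.\tag{14}$$

Let $Z\le\delta$ and $Y\le1$ be limits of the time averages of $\hat{\mathbb E}z^2$ and $\hat{\mathbb E}y^2$ along a common sequence $T\to\infty$. Substituting $dW=d\hat W-2z\,dt$ in Eq. (2) gives the Itô drifts

$$\begin{aligned}
z^2:&\quad-2\nu yz+(1-z^2)(1-5z^2),\\
y^2+z^2:&\quad 2uxy+(1-y^2-z^2)(1-5z^2),\\
yz:&\quad uxz+\nu(z^2-y^2)+yz\,(5z^2-\tfrac72).
\end{aligned}$$

Each drift has time average zero, because the three functions are bounded.

Suppose $Z\le1/12$, and put $V=U+4$. Using $(1-z^2)(1-5z^2)\ge1-6z^2$ and the Cauchy–Schwarz inequality, the three lines give, in order,

$$16\nu^2ZY\ge1,\qquad16V^2Y\ge1,\qquad Y\le Z+V\sqrt Z/\nu.$$

The first inequality gives $Z\ge(4\nu)^{-2}$. The third leaves two cases.

- If $Y\le2Z$, then $32\nu^2Z^2\ge1$ and $32V^2Z\ge1$.
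- If $Y\le2V\sqrt Z/\nu$, then $32\nu VZ^{3/2}\ge1$ and $32V^3\sqrt Z/\nu\ge1$.

In either case, the two inequalities and their product give $Z\ge(32\nu V)^{-2/3}$ and $Z\ge(32V^2)^{-1}$. Hence

$$\delta\ge\min\Big\{\tfrac1{12},\ \max\big[(4\nu)^{-2},\,(32\nu V)^{-2/3},\,(32V^2)^{-1}\big]\Big\}.\tag{15}$$

For $U\ge1$ we have $V\le5U$. For $U<1$ the last entry exceeds $1/800$. This accounts for the first three terms of $\Xi$.

The other two follow from the bound

$$\delta\ge\frac1{128}\min\Big\{\frac1{100},\ \max\Big(t_d,\frac{t_u}{24}\Big)\Big\},\tag{16}$$

which is proved in Appendix C. ∎

By Eq. (16), the threshold protocol of Sec. IV A has $\delta\ge1/(1400\nu)$ for $\nu\ge10$, however its threshold is tuned. With the same peak bias $U=\nu$ and a fast controller, tracking achieves $\delta=O(\nu^{-4/3})$. The ratio of the two losses grows without bound as the measurement becomes weaker, and no protocol improves on the exponent $4/3$.

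### C. Unlimited bias

When tunnelling is the only limitation, the optimum can be found exactly. On $\xi\ge0$, define

$$w(\xi)=\frac{e^{-2\nu\sinh\xi}}{\cosh^2\xi},\qquad \mu(\nu)=\max_f\frac{\int_0^\infty(f^2\tanh^2\xi-\frac12f'^2)\,w\,d\xi}{\int_0^\infty f^2w\,d\xi}.\tag{17}$$

**Theorem 2.** *Every protocol has $\delta\ge\mu(\nu)$, and $\delta_*\to\mu(\nu)$ as $U\to\infty$ when $t_d=t_u=0$. Equivalently, the best speed-up is $S_{\rm I}=1+E_0$, where $E_0$ is the lowest eigenvalue of*

$$-\frac{d^2}{d\xi^2}+\nu^2\cosh^2\xi+\nu\sinh\xi,\qquad\varphi'(0)=-\nu\varphi(0),\tag{18}$$

*acting on functions $\varphi$ on the half-line. For large $\nu$, $\mu=1/(2\nu^2)+O(\nu^{-4})$.*

The proof is in Appendix D. The optimum is approached by placing the pure filter in the $yz$-plane and using fast $\pi$-rotations about $z$, so that tunnelling always drives it towards the equator.

This is the bang-bang idea of Ref. [6], carried out with the bias alone. The proof of the lower bound applies to any Hamiltonian whose angular velocity has transverse part at most $\nu$. So $1-\mu(\nu)$ is also the exact optimal exponent for the bounded-Hamiltonian model of Ref. [6].

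## VI. FEEDBACK PROTOCOLS II

Let $T_\epsilon$ be the first time at which $L\le\epsilon$, and put $\ell=\ln(1/2\epsilon)$. Equation (3) and Markov's inequality give $\Pr(T_\epsilon>t)\le e^{(\ell-t)/2}$, so

$$\mathbb E(T_\epsilon-\ell)_+\le2.\tag{19}$$

Equation (3) also gives $d\ln L=-(1+z^2)dt-2z\,dW$. By optional stopping,

$$\ell=\mathbb ET_\epsilon+\mathbb E\int_0^{T_\epsilon}z^2\,dt.\tag{20}$$

The asymptotic speed-up relative to ideal protocol I is $S_{\rm II}=\liminf_{\epsilon\to0}\ell/\mathbb ET_\epsilon$. We write

$$\Omega=\sqrt{U^2+\nu^2},\qquad c=U/\Omega,\qquad s=\nu/\Omega.$$

### A. Ideal and latched protocols

Ideal protocol II has $S_{\rm II}=2$ [2].

The practical protocol II of Ref. [4] switches on a large bias after a trigger and leaves it on. We call a protocol *latched* if $u=U$ from a stopping time of finite mean onwards. The sign of this bias is immaterial by symmetry.

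### B. Tracking protocol

Suppose $U\ge\sqrt2\,\nu$ and $\nu\ge900$. Leave the bias off until $t_0=\ln\nu$. Then start the pure filter in the eigenstate of $\rho_{t_0}$ with the larger eigenvalue, and run the protocol of Sec. IV B with

$$\tau=1/\nu,\qquad z_*=c-24/\sqrt\nu>0.$$

Equation (9) gives $v_*\le24\sqrt\nu$ and $a\le12.5/\sqrt\nu$. Hence $z_*+a\le c$ and $\nu z_*+v_*\le\nu c=U\sqrt{1-c^2}$, so Eq. (10) holds.

## VII. RESULTS II

**Theorem 3.** *Let $U\ge\sqrt2\,\nu$.*

*(a) Every protocol has $S_{\rm II}\le1+c^2+3/(2\Omega^2)$.*

*(b) For $\nu\ge900$, the protocol of Sec. VI B has $S_{\rm II}\ge(1+c^2)/(1+58/\sqrt\nu)$.*

*(c) Every latched protocol has $S_{\rm II}\le1+c^4+\frac12s^4+O(1/\Omega)$.*

In the weak-measurement limit, with a fast controller, the optimal speed-up is therefore exactly $1+U^2/(U^2+\nu^2)$. The optimal shortfall from 2 is $s^2$. A latched protocol falls short by at least $s^2(2-\frac32s^2)$, which is nearly twice as much at strong bias. For the ratio $U/\nu\approx6.2$ of Ref. [4], the limiting optimum is about $1.975$, while latched protocols stay below $1.951$.

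*Proof of (a).* Let $\Phi=-2\nu yz+\frac32z^2-\frac12z^4$. By Eq. (2), its Itô drift is

$$\mathcal L\Phi=-2\nu uxz-2\nu^2(z^2-y^2)+\tfrac32(1-z^2)^2(1-2z^2).$$

Since $-2\nu uxz\le U^2x^2+\nu^2z^2$ and $2\nu^2\le U^2$,

$$\Omega^2z^2+\mathcal L\Phi\le U^2(x^2+z^2)+2\nu^2y^2+\tfrac32\le U^2+\tfrac32.$$

Integrate up to $T_\epsilon$, using $\Phi(0)=0$ and $\Phi\ge-\nu$. Equation (20) gives

$$\ell\le\Big(1+c^2+\frac{3}{2\Omega^2}\Big)\mathbb ET_\epsilon+\frac{\nu}{\Omega^2},$$

which proves (a).

*Proof of (b).* For $t\ge t_0$, linearity makes $\rho_t$ a mixture of the two evolved eigenstates of $\rho_{t_0}$. The weight $\pi_t$ of the one not being tracked is a $Q$-martingale divided by $N_t$, so it is a martingale under the physical law.

The smaller eigenvalue of a qubit state is at most $L$, so $\pi_{t_0}\le L_{t_0}$. By Eq. (3),

$$\mathbb E|z-p_z|\le2\,\mathbb E\pi_t\le2\bar L(t_0)\le\nu^{-1/2}.$$

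Lemma 1 with $\beta=z$ and $j=0$ gives $\mathbb E|p_z-z_*|\le\sqrt{14/\nu}$ at late times. Thus $\mathbb E|z-c|\le29/\sqrt\nu$ at late times.

Now $c^2-z^2\le\min(1,2|z-c|)$. Splitting the integral at time $\ell$ and using Eq. (19),

$$\mathbb E\int_0^{T_\epsilon}(c^2-z^2)\,dt\le58\,\ell/\sqrt\nu+O(1)\qquad(\epsilon\to0).$$

Substitution in Eq. (20) proves (b).

*Proof of (c).* Let $\overline F$ be the limit of $\mathbb E\int_0^{T_\epsilon}F\,dt/\mathbb ET_\epsilon$, along a sequence $\epsilon\to0$ on which it exists for every polynomial $F$. Then $\overline{\mathcal LF}=0$, where $\mathcal L$ is the generator with $u=U$. The limiting average is supported on the unit sphere, because $\bar L(t)$ is integrable.

The Hamiltonian part of $\mathcal L$ is $\Omega\,\partial_\phi$, where $\phi$ is the angle about the axis $(-s,0,c)$. A polynomial minus its $\phi$-average is $\partial_\phi$ of another polynomial. Inside a bar we may therefore replace a polynomial by its $\phi$-average, with error $O(1/\Omega)$.

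Put $n=cz-sx$ and $m=1-n^2$. The $\phi$-averages of $z$ and $z^2$ on the sphere are $cn$ and $c^2-(c^2-\frac12s^2)m$. Equation (2) gives

$$\mathcal Ln^2=c^2-n^2-cnz+n^2z^2,$$

whose $\phi$-average is

$$(c^2-\tfrac12s^2)m^2+\tfrac32s^2m-s^2\le m-s^2.$$

Hence $\overline m\ge s^2-O(1/\Omega)$, and so $\overline{z^2}\le c^4+\frac12s^4+O(1/\Omega)$. Equation (20) completes the proof. ∎

## VIII. CONCLUSIONS

We have found the cost of each main restriction on purifying a Cooper pair box: fixed tunnelling, limited bias, latency and update rate. One tracking protocol is optimal for the average impurity up to a constant factor in the loss, for all parameter values. The same protocol, aimed at a different target, attains the optimal mean purification time in the weak-measurement limit. It improves asymptotically on both practical protocols of Ref. [4].

The results have limits. The constants in Theorem 1 are far apart, and the error term in Theorem 3(b) is too large to be useful at the measurement strength of Ref. [4]. The comparisons with that work are therefore asymptotic. The gain also requires fast electronics, which Eq. (16) shows to be unavoidable.

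The sharp constant in the $(\nu U)^{-2/3}$ regime remains open, as does the optimal mean time for $U<\sqrt2\,\nu$.

## APPENDIX A: TABLE OF VALUES

The device values are those of Ref. [4].

| Quantity | Physical value | Scaled value |
|---|---|---|
| $k=8\gamma$ | $6\times10^8\ \mathrm{s}^{-1}$ | $1$ |
| $\nu$ | $2\pi\times10$ GHz | $104.7$ |
| $U$ | $0.30\le n_g\le0.70$ | $648$ |
| $\tau$ (our choice) | $2.8$ ps | $1.7\times10^{-3}$ |

These give $I_c\approx1.70\times10^{-3}$, $I_s\approx7.56\times10^{-5}$, $v_*\approx546$ and $a\approx0.485$. Since $U\sqrt{1-a^2}\approx567$, Eq. (10) holds with $z_*=0$. Also $A<1.501$, so Eq. (12) gives $\delta<0.019$.

## APPENDIX B: PROOF OF LEMMA 1

**The integrals.** Put $\theta=\nu\tau/2$. The function $\int_0^\theta(|\sin|-|\cos|)$ is $\pi$-periodic, is nonpositive for $\theta\le\pi/2$, and has maximum $\sqrt2-1$. For $\theta\ge\pi/2$ we have $\int_0^\theta|\cos|\ge1$. Thus $I_s\le\sqrt2\,I_c$, which gives $A\le1.87$ and $v_*\le\sqrt3\,D/I_s$.

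For $\theta\le\pi$, the inequality $1-\cos\theta\ge2\theta^2/\pi^2$ gives $I_s\ge\nu\tau^2/\pi^2$. For $\theta\ge\pi$, counting whole half-periods gives $I_s\ge\tau/\pi$. Equation (9) follows.

**The pulse.** Since $|\zeta_0|\le D$, Eq. (8) gives $|v|\le|v_1|+|v_2|\le v_*$. At a time $t$ into the block, integrating Eq. (7) from either end gives

$$|\zeta|\le\min\{D+v_*t,\ v_*(\tau-t)\}\le a.$$

We also have $a\ge D$, because $I_c\le\tau$. So $q_x$ is positive throughout the cap of radius $D$ about $\mathbf e_*$, and $q_x\ge\sqrt{1-(z_*+a)^2}$ on the planned path. Equation (10) then gives $|u|\le U$.

In the first half of a block, the imaginary part of the solution of Eq. (7) gives $|q_z-z_*|\le D+v_*I_s/2$. In the second half, integrating backwards gives the bound $v_*I_s/2$ for the planned path, and step 2 adds at most $D$. At all times, therefore,

$$|q_z-z_*|\le AD.\tag{B1}$$

**The tracking error.** We use an exponential drift argument of the kind familiar from queueing theory [16]. Let $\vartheta$ be the angle between $\mathbf p$ and $\mathbf q$, and let $\chi=\cosh(\vartheta/D)-1$. Step 2 replaces $\vartheta$ by $(\vartheta-D)_+$. Since $\chi=2\sinh^2(\vartheta/2D)$, this multiplies $\chi$ by at most $1/e$.

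Between corrections the Hamiltonian does not change $\vartheta$. By Eq. (5), the drift of $\chi$ is

$$\tfrac12\,\mathrm{Hess}\,\chi(\mathbf g,\mathbf g)+(\beta-\tfrac12p_z)\,\mathbf g\cdot\nabla\chi,$$

with derivatives taken on the sphere. The eigenvalues of the Hessian are $D^{-2}\cosh(\vartheta/D)$ and $D^{-1}\sinh(\vartheta/D)\cot\vartheta$. Both are at most $D^{-2}(1+\chi)$. Also $|\nabla\chi|\le D^{-1}(1+\chi)$ and $|\beta-\frac12p_z|\,|\mathbf g|\le\frac54$. The drift is thus at most $[1/(2D^2)+5/(4D)](1+\chi)$.

The function $\chi$ is not smooth at $\vartheta=\pi$. To handle this, apply Itô's formula to $\Gamma(\chi)$, where $\Gamma$ is smooth, concave, has $0\le\Gamma'\le1$, and is constant near the maximum of $\chi$. The same upper bound holds for its drift, and we let $\Gamma$ tend uniformly to the identity.

Put $m_0=\mathbb E M_t$ and $m_1=\mathbb E[M_t\chi_t]$. Between corrections we have, in integrated form,

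$$\dot m_1\le\kappa(m_0+m_1),\qquad\kappa=\frac1{2\tau}+\frac5{4\sqrt\tau}+1.$$

Since $\tau\le1/400$, we have $e^{\kappa\tau}<1.76$. As $m_0$ is nondecreasing, Gronwall's inequality shows that $1+R$, where $R=m_1/m_0$, grows by a factor of at most $1.76$ between corrections.

If $R$ is the value just before a correction, then until the next one the value is at most $1.76(1+R/e)-1$. This map is a contraction with fixed point below $2.2$. So $R\le2.2$ always if $R$ starts at zero, and otherwise after a number of blocks depending only on $\tau$.

The function $x\mapsto\cosh\sqrt x$ is convex, and $\cosh1.84>3.2$. By Jensen's inequality, the $M$-weighted root mean square of $\vartheta$ is at most $1.84D$. Finally, $|p_z-z_*|\le\vartheta+AD$ by Eq. (B1), and Minkowski's inequality gives Eq. (11). ∎

## APPENDIX C: LATENCY AND UPDATE INTERVAL

Let $h=\min\{1/100,\max(t_d,t_u/24)\}>0$. Consider one window of length $h$, written $[0,h]$, and work under $\hat{\mathbb E}$ conditioned on the past.

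If $h\le t_d$, the bias on the window is already determined. Otherwise consider the waveform stored at its start. In either case, let $O_t$ be the rotation generated by this known waveform, and put $\mathbf m_t=O_t^{\mathsf T}\mathbf e_z$. Let $\mathcal A$ be the event that the waveform is followed throughout the window, and $p$ the probability of its complement.

On $\mathcal A$, Eq. (2) gives $z_t=G_t+\mathcal E_t$, where

$$G_t=\mathbf m_t\cdot\mathbf r_0+\int_0^t\mathbf m_t\cdot\mathbf m_{t'}\,d\hat W_{t'},\qquad
\mathcal E_t=\mathbf m_t\cdot\int_0^tO_{t'}^{\mathsf T}\big(\mathbf b\,dt'-z\,\mathbf r\,d\hat W_{t'}\big).$$

Here $\mathbf b=-\frac12(x,y,0)-2z\mathbf g$, so $|\mathbf b|\le\frac32$. We define $G_t$ and $\mathcal E_t$ by these formulas outside $\mathcal A$ as well. With $J=\hat{\mathbb E}\int_0^hz^2dt$, the root mean square of $\mathcal E_t$ is at most $\frac32h+\sqrt J$.

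Let $X=\int_0^hG_t^2dt$. The positive $3\times3$ matrix $\Sigma=\int_0^h\mathbf m_t\mathbf m_t^{\mathsf T}dt$ has trace $h$, so

$$\hat{\mathbb E}X\ge\int_0^h\!\!\int_0^t(\mathbf m_t\cdot\mathbf m_{t'})^2\,dt'dt=\tfrac12\mathrm{Tr}\,\Sigma^2\ge h^2/6.$$

Each $G_t$ is Gaussian, so $\hat{\mathbb E}X^2\le3(\hat{\mathbb E}X)^2$. If $p\le1/12$, the Cauchy–Schwarz inequality gives

$$\hat{\mathbb E}[X1_{\mathcal A}]\ge(1-\sqrt{3p})\,\hat{\mathbb E}X\ge h^2/12.$$

The triangle inequality in mean square then yields

$$h/\sqrt{12}\le\sqrt J+\sqrt h\,(\tfrac32h+\sqrt J),$$

and hence $J\ge h^2/64$. For every value of $p$, therefore, $J\ge(1-12p)h^2/64$.

Now sum over $n$ consecutive windows. If $h\le t_d$, every $p$ is zero. Otherwise the expected sum of the $p$'s is at most $1+nh/t_u\le1+n/24$. Equation (14) gives $\delta\ge h/128$, which is Eq. (16). ∎

## APPENDIX D: PROOF OF THEOREM 2

**The eigenfunction.** The substitution $\varphi=f\sqrt w$ turns Eq. (17) into the ground-state problem (18), with $E_0=1-2\mu$. The potential tends to infinity, so a positive maximizer $f$ of finite energy exists. It satisfies $f'(0)=0$ and

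$$\mathcal Df:=\tfrac12f''-(\tanh\xi+\nu\cosh\xi)f'+(\tanh^2\xi-\mu)f=0,\tag{D1}$$

with $0<\mu<1$.

We need $f$ to be nondecreasing and bounded. Equation (D1) reads $(wf')'=2(\mu-\tanh^2\xi)wf$, so $wf'$ starts at zero, rises, and then falls. It is integrable, so it tends to zero. Thus $f'\ge0$.

For large $\xi$, the function $F=2-e^{-\xi/2}$ satisfies $\mathcal DF<0$. The Wronskian $w(f'F-fF')$ has derivative $-2wf\,\mathcal DF>0$ there. It is also integrable, so it is negative there. Hence $f/F$ eventually decreases, and $f$ is bounded.

Extend $f$ to an even $C^2$ function, and put $C_f=f(\infty)/f(0)$.

**Lower bound.** Write $z=\tanh\xi$. Then

$$d\xi=d\hat W-(\tanh\xi+\nu b\cosh\xi)\,dt,\qquad b=y\cosh\xi\in[-1,1].$$

By Eq. (D1), the process $f(\xi_t)\exp\int_0^t(z^2-\mu)\,dt'$ has nonnegative drift, and zero drift if $b=\mathrm{sgn}\,\xi$. It is bounded on finite time intervals, so it is a submartingale. Equation (4) gives

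$$\bar L(t)\ge e^{-(1-\mu)t}/(2C_f).$$

The only property of the Hamiltonian used here is that it changes $z$ at a rate of at most $\nu\sqrt{1-z^2}$.

**Attainment.** First suppose that the sign of $\nu$ could be switched at will. Start the pure filter in the $yz$-plane with $p_y>0$, and choose the sign to be that of $p_z=\tanh\xi$. Then

$$d\xi=dB-\nu\,\mathrm{sgn}(\xi)\cosh\xi\,dt.$$

A scalar equation with unit noise and bounded measurable drift has a unique strong solution [17]. This extends to our equation by localization, since its drift points inwards. The process above is now a martingale, so

$$\mathbb E_Q[1/N_T^\psi]\le C_fe^{\mu T}.\tag{D2}$$

In the frame rotating about $z$ through $\phi_t=\int_0^tu\,dt'$, the bias disappears and the tunnelling axis is turned through $-\phi_t$. The norm $N^\psi$ is unchanged. For any $\psi$ other than a pole, Eq. (D2) is therefore achieved by a causal angle $\phi_t$ taking two values that differ by $\pi$.

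Fix $T$. Set $\phi=0$ at negative times, and replace $\phi_t$ by its average over the preceding interval of length $h$. This corresponds to a bias of size $O(1/h)$. As $h\to0$, the averages converge to $\phi$ in mean square on $[0,T]$. Gronwall's inequality for the linear equation then shows that $N_T^\psi$ converges in probability.

Because $dN^\psi=p_zN^\psi dB$ with $|p_z|\le1$, we have $\mathbb E_Q[(N_T^\psi)^{\pm4}]\le e^{10T}$ for every control. It follows that $\mathbb E_Q[1/N_T^\psi]$ converges too. By Hölder's inequality, this expectation is also Lipschitz in $\psi$, uniformly over controls.

A finite net of nonpolar states therefore supplies finitely many bounded controls with the following property. From every pure state, one of them satisfies Eq. (D2) with $2C_f$ in place of $C_f$. Apply the appropriate control on each successive interval of length $T$. The norms multiply, so Eq. (6) gives

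$$\delta\le\mu+T^{-1}\ln(2C_f)$$

for some finite $U$. Let $T\to\infty$.

**Large $\nu$.** Normalize $w$ to a probability density, with mean $\langle\cdot\rangle$. Since $w'\le-2\nu w$, integration by parts gives $\langle f'^2\rangle\ge\nu^2\langle(f-f(0))^2\rangle$. The right side is at least $\nu^2$ times the variance of $f$.

Insert $f=1+F$ with $\langle F\rangle=0$ in Eq. (17) and complete the square. For $\nu^2>2$,

$$\langle\tanh^2\xi\rangle\le\mu\le\langle\tanh^2\xi\rangle+\frac{\langle\tanh^4\xi\rangle}{\nu^2/2-1}.$$

Expansion about $\xi=0$ gives $\langle\tanh^2\xi\rangle=1/(2\nu^2)+O(\nu^{-4})$ and $\langle\tanh^4\xi\rangle=O(\nu^{-4})$. ∎
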